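\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\An}{\mathsf{A}_n}
\newcommand{\Bn}{\mathsf{B}_n}
\newcommand{\Cn}{\mathsf{C}_n}
\newcommand{\Dn}{\mathsf{D}_n}

\title{A Short Approach to the Integrality of String Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
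We give a short proof of Steinert's theorem that the standard string polytope
of a complex classical group $G$ has integral vertices exactly when the
corresponding highest weight representation integrates to $G$. Sorting two
coordinates in each block of the reduced decomposition identifies the string
polytope of type $\Dn$ with the original orthogonal patterns of Gelfand and
Tsetlin. One perturbation argument, common to all four types, then replaces the
classification of vertices.
\end{abstract}

\maketitle

\section*{Introduction}

Bases of highest weight representations can often be indexed by the lattice
points of a convex polytope. The oldest examples are the patterns of Gelfand and
Tsetlin for the general linear and the orthogonal groups \cite{GT1,GT2}. Further
patterns for the classical Lie algebras were given by Berenstein and Zelevinsky
\cite{BZ}. Littelmann \cite{L} attached a {\em string polytope} to every dominant
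integral weight and every reduced decomposition of the longest element of the
Weyl group.

String polytopes also describe toric degenerations of flag varieties \cite{AB},
and there it matters whether their vertices are lattice points. Alexeev and Brion
expected this to be always the case for $\SL_{n+1}$ \cite[Conjecture 5.8]{AB}, but
Steinert found counterexamples \cite{S1}. For the {\em standard} decompositions
of \cite[Sections 5--7]{L} he conjectured a complete answer, which he established
in \cite{S2}. We write $\Q(\lambda)$ for the standard string polytope and
$V(\lambda)$ for the irreducible representation of highest weight $\lambda$.

\begin{theorem}[Steinert]\label{thm:main}
Let $G$ be a complex classical group and let $\lambda$ be a dominant integral
weight of its Lie algebra. If $G$ is none of $\SO_3$, $\SO_4$, $\SO_6$, then
$\Q(\lambda)$ is a lattice polytope if and only if $V(\lambda)$ integrates to a
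representation of $G$. For these three groups $\Q(\lambda)$ is always a lattice
polytope.
\end{theorem}

This is \cite[Conjecture 1 and Theorem 2]{S2} with the small ranks written out:
$\SO_4$ and $\SO_6$ are listed as exceptions in that conjecture, and the proof
given there for type $\Bn$ assumes $n>1$. The theorem is the integrality
statement behind Steinert's degenerations of classical partial flag varieties to
Gorenstein Fano toric varieties.

In types $\An$, $\Bn$ and $\Cn$ the string polytope is affinely isomorphic to a
marked order polytope \cite{L,ABS}, and the vertices of those are well understood
\cite{Pe}. The difficulty lies in type $\Dn$, where the patterns of \cite{BZ,L}
obey inequalities in four terms. Steinert embeds the polytope in a larger space,
encodes its points by colored diagrams, and classifies the diagrams of vertices
by means of anomalies and impurities. The long proof of this classification is
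carried out in his thesis \cite[Theorem 6.8.16]{S3}.

Our proof uses the older patterns of \cite{GT2} in type $\Dn$. Each of their
inequalities compares just two entries, up to sign. The map to the string
polytope is not affine, but it is affine as long as the relative order of the
entries does not change. This is enough for the following statement, in which
$GT(\lambda)$ is the set of real patterns with top row
$\lambda=(\lambda_1,\ldots,\lambda_n)$.

\begin{theorem}\label{thm:vertices}
There is a piecewise affine bijection $\psi\colon GT(\lambda)\to\Q(\lambda)$ such
that, whenever $\psi(x)$ is a vertex, all entries of $x$ belong to
$\{0,\pm\lambda_1,\ldots,\pm\lambda_n\}$.
\end{theorem}

The ``if'' part of Theorem \ref{thm:main} follows at once. For the converse we
show that one entry of the pattern has minimum $0$, although it lies in
$\frac12+\ZZ$ at every lattice point. So we never have to recognize a vertex. The
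only fact about string polytopes that we quote is Littelmann's list of their
defining inequalities.

Several ingredients have earlier sources. Our change of coordinates is
Littelmann's \cite[Corollaries 5, 7 and 9]{L}, except for one entry in every
second row in type $\Dn$. Moving a class of equal entries is the usual way to
study order polytopes \cite{Sta,Pe}, and it is also used in \cite{S2}, with signs
in type $\Dn$. Inequalities between signed coordinates belong to the theory of
signed posets \cite{R,BH}. The maxima $M_i$ below have a counterpart in Molev's
weight bases of type $\Dn$ \cite{M}. The test pattern of
Section \ref{sec:integrality} is the one that Steinert uses in type $\Bn$. What we
add is the choice of the remaining entries in type $\Dn$, and the observation that
it makes a classification of vertices unnecessary.

The paper is organized as follows. Section \ref{sec:string} states Littelmann's
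inequalities, and Section \ref{sec:patterns} translates them into patterns. We
prove Theorem \ref{thm:vertices} in Section \ref{sec:vertices} and
Theorem \ref{thm:main} in Section \ref{sec:integrality}.

\section{String Polytopes}\label{sec:string}

Let $G$ be $\SL_{n+1}$, $\SO_{2n+1}$, $\Sp_{2n}$ or $\SO_{2n}$, with $n\geq2$ in
the last case. The simple roots are $\alpha_j=\epsilon_j-\epsilon_{j+1}$ for $j<n$,
together with $\alpha_n=\epsilon_n-\epsilon_{n+1}$, $\epsilon_n$, $2\epsilon_n$ or
$\epsilon_{n-1}+\epsilon_n$, respectively.

We fix a dominant integral weight $\lambda=\sum_{j=1}^n\lambda_j\epsilon_j$ and put
$\lambda_j:=0$ for $j>n$. Then $\lambda_1\geq\dots\geq\lambda_{n-1}\geq|\lambda_n|$,
and $\lambda_n\geq0$ outside type $\Dn$. Either $\lambda_1,\ldots,\lambda_n$ are all
integers, or the type is $\Bn$ or $\Dn$ and they all lie in $\frac12+\ZZ$. In the
second case we call $\lambda$ a \textbf{spin weight}. It is classical that
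$V(\lambda)$ integrates to $G$ if and only if $\lambda$ is not a spin weight (see
\cite[Chapters 10 and 11]{P}).

\begin{nota}
Let $m:=n-1$ in type $\Dn$ and $m:=n$ otherwise. The standard decomposition is the
word $\tau_m\cdots\tau_2\tau_1$ made up of the following \textbf{blocks}. The
string polytope has one coordinate for each letter, named as on the right.
\[
\begin{array}{lll}
\An: & \tau_i=s_{n+1-i}\cdots s_2s_1,
     & (b_{i,n+1-i},\ldots,b_{i,1}),\\[2pt]
\Bn,\Cn: & \tau_i=s_i\cdots s_{n-1}\,s_n\,s_{n-1}\cdots s_i,
     & (a_{i,i},\ldots,a_{i,n-1},c_i,b_{i,n-1},\ldots,b_{i,i}),\\[2pt]
\Dn: & \tau_i=s_i\cdots s_{n-2}\,s_{n-1}s_n\,s_{n-2}\cdots s_i,
     & (a_{i,i},\ldots,a_{i,n-2},c_i,d_i,b_{i,n-2},\ldots,b_{i,i}).
\end{array}
\]
We also write $t=(t_1,\ldots,t_N)$ for all coordinates, listed from left to right,
and $\beta_k$ for the simple root of the $k$-th letter.
\end{nota}

We quote \cite[Proposition 1.5 and Theorems 5.1, 6.1 and 7.1]{L} in this labeling
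of the roots.

\begin{theorem}[Littelmann]
The polytope $\Q(\lambda)$ consists of all $t\in\RR^N$ that satisfy the
\textbf{weight inequalities}
\[
t_k\leq\Big\langle\lambda-\sum_{l>k}t_l\beta_l,\ \beta_k^\vee\Big\rangle
\qquad(1\leq k\leq N)
\]
and, in every block, the \textbf{cone inequalities}
\[
\begin{array}{ll}
\An: & b_{i,n+1-i}\geq\dots\geq b_{i,1}\geq0,\\[2pt]
\Bn: & a_{i,i}\geq\dots\geq a_{i,n-1}\geq c_i/2\geq b_{i,n-1}\geq\dots\geq b_{i,i}\geq0,\\[2pt]
\Cn: & a_{i,i}\geq\dots\geq a_{i,n-1}\geq c_i\geq b_{i,n-1}\geq\dots\geq b_{i,i}\geq0,\\[2pt]
\Dn: & a_{i,i}\geq\dots\geq a_{i,n-2}\geq\{c_i,d_i\}\geq b_{i,n-2}\geq\dots\geq b_{i,i}\geq0.
\end{array}
\]
The braces mean that both $c_i$ and $d_i$ are subject to the adjacent bounds.
\end{theorem}

\section{Gelfand-Tsetlin Patterns}\label{sec:patterns}

All arrays below are real and have top row $y_{1,j}=\lambda_j$. The numbers in the
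top row count as entries.

\begin{defi}
In type $\An$, a \textbf{pattern} is an array $(y_{i,j})$ with $i,j\geq1$ and
$i+j\leq n+2$ such that $y_{i,j}\geq y_{i+1,j}\geq y_{i,j+1}$. In the other types,
a \textbf{pattern} is an array with entries $y_{i,j}$ for $1\leq i\leq j\leq n$ and
$z_{i,j}$ for $1\leq i\leq j\leq m$ such that
\begin{align}
&z_{i,j}\leq y_{i,j}\quad(i\leq j\leq m),\qquad
 z_{i,j}\leq y_{i+1,j}\quad(i<j\leq m),\label{eq:upper}\\
&z_{i,j}\geq y_{i,j+1}\ \text{ and }\ z_{i,j}\geq y_{i+1,j+1}\quad(i\leq j<m),
 \label{eq:lower}\\
&z_{i,m}\geq0\ \text{ in types $\Bn$, $\Cn$},\qquad
 z_{i,m}\geq\max\{|y_{i,n}|,|y_{i+1,n}|\}\ \text{ in type $\Dn$}.\label{eq:last}
\end{align}
The set of patterns is denoted by $GT(\lambda)$. In type $\Dn$ we put
$M_i:=\max\{y_{i,n},y_{i+1,n}\}$.
\end{defi}

\begin{ex}
In type $\mathsf{D}_3$ the conditions say that the following numbers weakly
decrease from left to right along each diagonal.
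\[
\begin{matrix}
\lambda_1&&\lambda_2&&|\lambda_3|\\
&z_{1,1}&&z_{1,2}&\\
&&y_{2,2}&&|y_{2,3}|\\
&&&z_{2,2}&\\
&&&&|y_{3,3}|
\end{matrix}
\]
\end{ex}

\begin{prop}\label{prop:psi}
There is a bijection $\psi\colon GT(\lambda)\to\Q(\lambda)$ with the following
properties, in which all coefficients are independent of $x$.
\begin{enumerate}
\item Each coordinate of $\psi(x)$ is an integral linear combination of
differences of entries of $x$. In type $\Dn$ the numbers $M_i$ are admitted as
entries here.
\item Each entry $y_{i,j}$ of $x$ is $\lambda_j$ plus an integral linear
combination of the coordinates of $\psi(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $t\in\RR^N$, start at $\lambda$, read the word from right to left, and
subtract $t_k\beta_k$ at the $k$-th letter. Suppose that a letter with root
$\epsilon_j-\epsilon_{j+1}$ takes this running weight from $\mu$ to $\mu'$. Its
weight inequality $t_k\leq\mu_j-\mu_{j+1}$ can then be written as
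\begin{equation}\label{eq:step}
\mu'_j\geq\mu_{j+1},\qquad\text{or equivalently as}\qquad\mu_j\geq\mu'_{j+1}.
\end{equation}
We will let $y_{i,j}$ be the $j$-th coordinate of the running weight after the
blocks $\tau_1,\ldots,\tau_{i-1}$ have been read. This takes care of (ii).

{\em Type $\An$.} With $b_{i,0}:=0$ we have $y_{i+1,j}=y_{i,j}+b_{i,j-1}-b_{i,j}$.
So the cone inequalities say $y_{i,j}\geq y_{i+1,j}$, and by \eqref{eq:step} the
weight inequalities say $y_{i+1,j}\geq y_{i,j+1}$. Solving for the $b_{i,j}$ gives
the bijection $\psi$ and (i).

{\em Types $\Bn$, $\Cn$ and $\Dn$.} Put $b_{i,i-1}:=0$ and
\[
(a_{i,m},b_{i,m}):=
\begin{cases}
(c_i/2,\ c_i/2)&\text{in type }\Bn,\\
(c_i,\ c_i)&\text{in type }\Cn,\\
(\max\{c_i,d_i\},\ \min\{c_i,d_i\})&\text{in type }\Dn.
\end{cases}
\]
In each case the middle of $\tau_i$, by which we mean $s_n$ or $s_{n-1}s_n$, lowers
the $m$-th coordinate of the running weight by $a_{i,m}+b_{i,m}$. Hence, if we
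define
\begin{align}
z_{i,j}&:=y_{i,j}+b_{i,j-1}-b_{i,j}&&(i\leq j\leq m),\label{eq:z}\\
\intertext{then}
y_{i+1,j}&=z_{i,j}+a_{i,j-1}-a_{i,j}&&(i<j\leq m).\label{eq:y}
\end{align}
In type $\Dn$ we also have $y_{i+1,n}=y_{i,n}+c_i-d_i$. This equation and
$b_{i,m}=\min\{c_i,d_i\}$ are together equivalent to
\begin{equation}\label{eq:fork}
c_i=b_{i,m}+M_i-y_{i,n},\qquad d_i=b_{i,m}+M_i-y_{i+1,n}.
\end{equation}

Every real array with top row $\lambda$ arises from exactly one $t\in\RR^N$.
Indeed, \eqref{eq:z} determines $b_{i,i},\ldots,b_{i,m}$ in turn. In types $\Bn$
and $\Cn$ this gives $c_i$ and $a_{i,m}=b_{i,m}$. In type $\Dn$ we get $c_i$ and
$d_i$ from \eqref{eq:fork}, and $a_{i,m}=c_i+d_i-b_{i,m}$. Finally, \eqref{eq:y}
determines $a_{i,m-1},\ldots,a_{i,i}$. These formulas define $\psi$ and show (i).

It remains to match the inequalities. By \eqref{eq:z} and \eqref{eq:y}, the cone
inequalities are exactly \eqref{eq:upper}.

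Let $i\leq j<m$. Between the two letters $s_j$ of $\tau_i$, the $j$-th coordinate
of the running weight is $z_{i,j}$. The $(j+1)$-st coordinate is $y_{i,j+1}$ before
we read the right one, and $y_{i+1,j+1}$ after we read the left one. By
\eqref{eq:step}, the weight inequalities of these two letters are exactly
\eqref{eq:lower}.

When we reach the middle of $\tau_i$, the $m$-th coordinate is
$y_{i,m}+b_{i,m-1}=z_{i,m}+b_{i,m}$. In types $\Bn$ and $\Cn$ the weight inequality
there is $b_{i,m}\leq z_{i,m}+b_{i,m}$, that is, $z_{i,m}\geq0$. In type $\Dn$ the
roots $\alpha_{n-1}$ and $\alpha_n$ are orthogonal, so the two weight inequalities
are
\[
c_i\leq z_{i,m}+b_{i,m}-y_{i,n},\qquad d_i\leq z_{i,m}+b_{i,m}+y_{i,n}.
\]
By \eqref{eq:fork} they say $z_{i,m}\geq\max\{y_{i,n},y_{i+1,n}\}$ and
$z_{i,m}\geq-\min\{y_{i,n},y_{i+1,n}\}$. In all three types we have obtained
\eqref{eq:last}.
\end{proof}

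\section{Vertices of Standard String Polytopes}\label{sec:vertices}

From now on $\psi$ is the map just constructed.

\begin{theorem*}[Theorem \ref{thm:vertices}]
If $\psi(x)$ is a vertex of $\Q(\lambda)$, then every entry of the pattern $x$ lies
in $\{0,\pm\lambda_1,\ldots,\pm\lambda_n\}$.
\end{theorem*}

\begin{proof}
Suppose that some entry has absolute value
$r\notin\{0,|\lambda_1|,\ldots,|\lambda_n|\}$. Let $f_\varepsilon$ be the function
that sends $\pm r$ to $\pm(r+\varepsilon)$ and fixes all other numbers, and let
$x_\varepsilon$ be obtained by applying $f_\varepsilon$ to every entry of $x$. The
top row does not change.

The function $f_\varepsilon$ is odd. For small $|\varepsilon|$ it is also increasing
on the finite set formed by $0$, the entries of $x$ and their negatives. The
conditions on a pattern are comparisons between elements of this set, so
$x_\varepsilon\in GT(\lambda)$. For the same reason
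$M_i(x_\varepsilon)=f_\varepsilon(M_i(x))$ in type $\Dn$.

Thus all entries of $x_\varepsilon$ and all $M_i(x_\varepsilon)$ are affine
functions of $\varepsilon$ near $0$. By Proposition \ref{prop:psi}(i), so is
$\psi(x_\varepsilon)$, and it is not constant because $\psi$ is injective. Hence
$\psi(x)$ lies in the interior of a segment in $\Q(\lambda)$ and is not a vertex.
\end{proof}

\section{Integrality of Standard String Polytopes}\label{sec:integrality}

We first treat the equivalence and then the three groups of small rank.

\begin{proof}[Proof of the equivalence in Theorem \ref{thm:main}]
If $V(\lambda)$ integrates to $G$, all $\lambda_j$ are integers. By
Theorem \ref{thm:vertices} the pattern of a vertex has integer entries, so the
vertex is a lattice point by Proposition \ref{prop:psi}(i). This direction holds in
every rank.

Now let $\lambda$ be a spin weight, in type $\Bn$ with $n\geq2$ or in type $\Dn$
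with $n\geq4$. Consider the entry
\[
h:=y_{2,n}\ \text{ in type }\Bn,\qquad h:=y_{3,n-1}\ \text{ in type }\Dn,
\]
which exists by the assumption on $n$. By Proposition \ref{prop:psi}(ii), $h$ is an
affine function on $\Q(\lambda)$ whose values at lattice points lie in
$\frac12+\ZZ$. By \eqref{eq:upper} and \eqref{eq:last} we have $h\geq0$. Since the
sequence $|\lambda_1|,|\lambda_2|,\ldots$ is weakly decreasing, the numbers
\[
z_{i,j}:=|\lambda_{i+j}|,\qquad y_{i+1,j}:=|\lambda_{i+j}|\qquad(i\geq1)
\]
form a pattern with top row $\lambda$, and for this pattern $h=|\lambda_{n+1}|=0$.
So the minimum of $h$ on $\Q(\lambda)$ is $0$. It is attained at a vertex, and that
vertex is not a lattice point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\SO_3$, $\SO_4$ and $\SO_6$]
For $\SO_3$ the polytope is the interval $[0,2\lambda_1]$, and for $\SO_4$ it is the
rectangle $[0,\lambda_1-\lambda_2]\times[0,\lambda_1+\lambda_2]$. Both have integral
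vertices.

For $\SO_6$ only spin weights remain. Let $\psi(x)$ be a vertex. It suffices to show
that $x$ has no zero entry. For then all entries lie in $\frac12+\ZZ$ by
Theorem \ref{thm:vertices}, and $\psi(x)$ is a lattice point by
Proposition \ref{prop:psi}(i).

Since $z_{1,1}\geq y_{2,2}\geq z_{1,2}\geq|\lambda_3|>0$, only $y_{2,3}$, $z_{2,2}$
and $y_{3,3}$ can vanish. Suppose that one of them does. If $z_{2,2}>0$, replace
every zero entry by $\varepsilon$. If $z_{2,2}=0$, then all three vanish, and we
replace $(y_{2,3},z_{2,2},y_{3,3})$ by $(\varepsilon,|\varepsilon|,-\varepsilon)$.
In both cases we obtain patterns $x_\varepsilon$ for small $|\varepsilon|$. Moreover
$M_1$, $M_2-z_{2,2}$ and all entries other than $z_{2,2}$ are affine in
$\varepsilon$. The numbers $M_2$ and $z_{2,2}$ enter $\psi$ only through
\[
c_2=y_{2,2}-y_{2,3}+(M_2-z_{2,2}),\qquad d_2=y_{2,2}-y_{3,3}+(M_2-z_{2,2}).
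\]
So $\psi(x_\varepsilon)$ is a non-constant affine function of $\varepsilon$ near
$0$, which is impossible at a vertex.
\end{proof}

\begin{rem}
We have $\langle\lambda,\alpha_n^\vee\rangle=2\lambda_n$ in type $\Bn$ and
$\langle\lambda,\alpha_{n-1}^\vee\rangle+\langle\lambda,\alpha_n^\vee\rangle
=2\lambda_{n-1}$ in type $\Dn$. The spin weights are those for which this number is
odd, so we have also proved the parity form of the theorem stated in
\cite[Conjecture 1]{S2}.
\end{rem}

\end{document}
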